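\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{problem}{Problem}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Pj}{\mathcal{P}}
\newcommand{\Sig}{\mathcal{S}}
\newcommand{\PGL}{\mathcal{PGL}}
\newcommand{\p}{\mathbf{p}}
\newcommand{\q}{\mathbf{q}}
\newcommand{\jy}[1]{y^{(#1)}}
\newcommand{\Geq}{\cong_G}

\title{A Short Proof of the Signature Criterion\\ for Algebraic Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
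\maketitle

\begin{abstract}
We give a short proof of the theorem of Burdis, Kogan and Hong that the differential signature
of a planar algebraic curve determines the curve up to the action of an algebraic group.
This theorem is the basis of their algorithm for recognizing projections of spatial curves.
The existing proofs build differential equations out of the invariants, by different
constructions for constant and non-constant signatures, and need regularity hypotheses to make
these equations non-degenerate.
We take instead a polynomial of least degree that vanishes on the jets shared by the transforms
of the two curves.
It exists by a dimension count and is non-degenerate by minimality.
The argument needs no equation of the signature, no separation on a lower order jet space and no
conditions on the derivatives of the invariants.
It is the same over the real and the complex numbers.
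\end{abstract}

\noindent\emph{2020 Mathematics Subject Classification:} 14H50; 53A55; 14L30; 12H05

\section{Introduction}

Deciding whether a planar curve is a picture of a given spatial curve, taken by an unknown
camera, is a basic task of object recognition.
Burdis, Kogan and Hong~\cite{BKH} showed that only three of the twelve camera parameters have to
be searched for.
The others describe a projective transformation of the image plane, and they are removed by
solving the following \emph{group-equivalence problem}.

\begin{problem}\label{prob}
Given an algebraic group $G$ acting rationally on the plane and two irreducible algebraic curves
$\X_1$ and $\X_2$, decide whether some element of $G$ takes $\X_2$ to $\X_1$.
\end{problem}

Their solution adapts the differential signatures of~\cite{COSTH} to algebraic curves.
Let $r=\dim G$.
A pair $\{K,T\}$ of rational differential invariants of orders $r-1$ and $r$ is called
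\emph{classifying} if $K$ separates orbits on a Zariski open set $W^{r-1}$ of $(r-1)$-jets and
the pair separates orbits on a Zariski open set $W^r$ of $r$-jets.
A curve is \emph{non-exceptional} if, outside a finite set of points, its jets lie in $W^{r-1}$
and $W^r$ and satisfy
\begin{equation}\label{eq-reg}
\frac{\partial K}{\partial \jy{r-1}}\neq0,\qquad \frac{\partial T}{\partial \jy{r}}\neq0 .
\end{equation}
The \emph{signature} $\Sig_\X$ is the image of $\X$ under $(K,T)$.
The main theorem of~\cite{BKH}, the group-equivalence criterion (Theorem~3 there), states that
for non-exceptional curves
\begin{equation}\label{eq-BKH}
\X_1\Geq\X_2\quad\Longleftrightarrow\quad \Sig_{\X_1}=\Sig_{\X_2}.
\end{equation}

The substance of~\eqref{eq-BKH} is the implication $\Leftarrow$.
Its proof in~\cite{BKH} starts with a lemma showing that the Zariski closure of a signature is a
point or an irreducible curve $\hat S=0$, and then splits in two.
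For constant $K$ it uses the equation $K=\mathrm{const}$ of order $r-1$, and otherwise the
equation $\hat S(K,T)=0$ of order $r$.
In each case the jets of the two curves are aligned, the equation is solved for its highest
derivative with the help of~\eqref{eq-reg}, and the uniqueness theorem for ODEs is applied.
Kogan, Ruddy and Vinzant~\cite{KRV} prove the complex version for subgroups of the projective
group, with the same division into cases and analogous regularity hypotheses; see also~\cite{DR}.

Our proof does not use the invariants to construct the differential equation.
The transforms of a curve depend on $r$ parameters, so their $r$-jets fill a set of dimension at
most $r+1$ in a space of dimension $r+2$.
Hence some non-zero polynomial vanishes on the jets common to the transforms of $\X_1$ and of
$\X_2$.
If its degree is minimal, then its derivative with respect to the highest jet variable is non-zero
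at one of these jets, and the two transforms with this jet must coincide.
One argument thus replaces both cases, and the polynomial $\hat S$, the set $W^{r-1}$ and the
conditions~\eqref{eq-reg} disappear.
In particular, we obtain the criterion under weaker hypotheses.

The implication $\Rightarrow$ in~\eqref{eq-BKH} needs a small correction.
A projective transformation may send a point of the curve to infinity and so delete a point from
the signature (Example~\ref{ex-infinity}).
We prove $\Leftarrow$ exactly as stated, and $\Rightarrow$ up to finitely many points.
We also show that~\eqref{eq-BKH} holds verbatim for affine actions, and for all actions once the
curves are completed.

The ingredients of the proof are classical.
Eliminating the constants from a family of curves to get its differential equation goes back at
least to Monge's equation of the conics, and was used extensively by Halphen~\cite{Halphen}.
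The use of a minimal polynomial and its highest partial derivative, the \emph{separant}, comes from
Ritt's theory of the general solution~\cite{Ritt}.
Deducing congruence from contact of high order, under regularity assumptions, is a theme of
Cartan's method~\cite{Cartan,Green,Griffiths}.
Our last step, from a common jet and a common equation to the equality of two curves, is the one
taken in~\cite{BKH}.
The contribution of this paper is the choice of the equation and of the jet.

The paper is organized in the following way.
Section~\ref{sec-jets} fixes the definitions.
Section~\ref{sec-proof} contains the whole proof, followed by two examples.
The remaining sections are not needed for it.
In Section~\ref{sec-proj}, we recover the application to central and parallel projections, and in
Section~\ref{sec-ext}, we treat complex curves and constant invariants.

\section{Curves, jets and signatures}\label{sec-jets}

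By a \emph{curve} we mean an infinite set $\X\subset\R^2$, other than a vertical line, that is the
zero set of an irreducible polynomial $F(x,y)$.
A subset of $\X$ is \emph{cofinite} if its complement in $\X$ is finite.
We rely on two textbook facts.
\begin{enumerate}\itemsep=0pt
\item[(F1)] A rational function on a curve that has infinitely many zeros is identically
zero~\cite[Section~1.6]{Fulton}.
Hence non-empty Zariski open subsets of a curve are cofinite, and two curves with infinitely many
common points are equal.
\item[(F2)] If $V$ is a variety of dimension less than $N$, then some non-zero polynomial vanishes
on the image of any given rational map $V\dashrightarrow\R^N$.\footnote{On each irreducible
component of $V$ the $N$ coordinates of the map are algebraically dependent. Multiply these
relations.}
\end{enumerate}

The \emph{jet space} $J^n=\R^{n+2}$ has coordinates $(x,\jy0,\jy1,\dots,\jy n)$, where $\jy0=y$.
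All but finitely many points $\p=(x,y)$ of $\X$ satisfy $F_y(\p)\neq0$.
Near such a point $\X$ is the graph of an analytic function $f$, and its \emph{jet} at $\p$ is
\[
j^n_\X(\p)=\big(x,f(x),f'(x),\dots,f^{(n)}(x)\big).
\]
Implicit differentiation shows that $j^n_\X\colon\X\dashrightarrow J^n$ is a rational map.

Throughout, $G$ is an algebraic group of dimension $r\geq1$ acting rationally on $\R^2$.
We write $g\cdot\p$ only if the action is regular at $(g,\p)$ and at $(g^{-1},g\cdot\p)$, so that
each $g$ acts as an isomorphism between Zariski open subsets of the plane.\footnote{For subgroups of
the projective group $\PGL(3)$ this just says that $g\cdot\p$ is not at infinity. In general, if
$g\cdot\p$ and $h\cdot(g\cdot\p)$ are defined, then so is $(hg)\cdot\p$, because
$k\cdot\q=h\cdot((h^{-1}k)\cdot\q)$ for $(k,\q)$ near $(hg,\p)$, and likewise for the inverses.
Hence the orbits, of points as well as of jets, form a partition.}
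If $g\cdot\p$ is defined for some $\p\in\X$, then $g\cdot\X$ denotes the Zariski closure of the
image of $\X$.
When it is not a vertical line, we call it a \emph{transform} of $\X$.
Two curves are \emph{$G$-equivalent}, $\X_1\Geq\X_2$, if one is a transform of the other.

The action is prolonged to $J^r$ by the chain rule.
The jet $g\cdot w$ is defined when $g$ is defined at the base point of $w$ and does not make the
tangent vertical.
By construction,
\begin{equation}\label{eq-jg}
j^r_{g\cdot\X}(g\cdot\p)=g\cdot j^r_\X(\p)
\end{equation}
whenever the right-hand side is defined.
For a given transform $g\cdot\X$, this is the case for all but finitely many $\p\in\X$.

\begin{definition}\label{def-sig}
A tuple $\I=(I_1,\dots,I_m)$ of $G$-invariant rational functions on $J^r$ \emph{separates orbits}
on a Zariski open set $W\subset J^r$ if it is defined on $W$ and two points of $W$ lie in the same
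orbit exactly when $\I$ takes the same value at them.
A curve $\X$ is \emph{admissible} if
\[
\X^\circ=\{\p\in\X\mid j^r_\X(\p)\in W\}
\]
is non-empty, and hence cofinite.
Its \emph{signature map} is the rational map $S_\X=\I\circ j^r_\X$, and its \emph{signature}
$\Sig_\X$ is the image of this map.
\end{definition}

For a classifying pair $\I=(K,T)$ and $W=W^r$, every non-exceptional curve is admissible, and its
signature is the one defined in~\cite{BKH}.

\section{Proof of the group-equivalence criterion}\label{sec-proof}

\subsection{Equivalence from jets}

We say that $\p\in\X_1$ and $\q\in\X_2$ are \emph{matched} if $j^r_{\X_1}(\p)$ and
$j^r_{\X_2}(\q)$ lie in the same orbit.

\begin{theorem}[jet criterion]\label{th-jet}
If each of the curves $\X_1$, $\X_2$ has infinitely many points matched with points of the other,
then $\X_1\Geq\X_2$.
\end{theorem}

\begin{proof}
Let $\Omega\subset J^r$ be the union of the orbits that contain both a jet of $\X_1$ and a jet
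of~$\X_2$.
It lies in the image of the map $(g,\p)\mapsto g\cdot j^r_{\X_1}(\p)$, and
$\dim(G\times\X_1)=r+1<\dim J^r$.
By~(F2), some non-zero polynomial vanishes on $\Omega$.
Let $Q$ be one of least total degree.

Every transform $\Y$ of either curve has, by~\eqref{eq-jg}, infinitely many jets in $\Omega$.
By~(F1), $Q\circ j^r_\Y=0$, that is, $\Y$ satisfies the differential equation $Q=0$.
In particular, $Q$ is not a polynomial in $x$ alone.
Let $\jy n$, $0\leq n\leq r$, be the highest jet variable in $Q$.
The polynomial $\partial Q/\partial\jy n$ is non-zero and has smaller degree than $Q$, so
\[
\frac{\partial Q}{\partial\jy n}(w)\neq0\qquad\text{for some } w\in\Omega .
\]

By the definition of $\Omega$ and~\eqref{eq-jg}, $w$ is a jet of a transform $\Y_1=g_1\cdot\X_1$
and also of a transform $\Y_2=g_2\cdot\X_2$.
Near the base point $(x_0,y_0)$ of $w$, these curves are the graphs of analytic solutions $f_1$,
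$f_2$ of $Q=0$, whose derivatives at $x_0$ agree up to order $r\geq n$.
Differentiating the equation $k\geq1$ times gives
\[
\frac{\partial Q}{\partial\jy n}\,\jy{n+k}+R_k\big(x,y,\dots,\jy{n+k-1}\big)=0,
\]
where $R_k$ is a polynomial.
By induction on $k$, all derivatives of $f_1$ and $f_2$ agree at $x_0$.
Thus $f_1=f_2$ near $x_0$, and $\Y_1=\Y_2$ by~(F1).
Therefore $\X_1=(g_1^{-1}g_2)\cdot\X_2$.
\end{proof}

\subsection{Equivalence from signatures}

The only role left for the invariants is to detect matched points.

\begin{theorem}[group-equivalence criterion]\label{th-main}
Let $\I$ separate orbits on a Zariski open set $W\subset J^r$, and let $\X_1$, $\X_2$ be admissible
curves with signature maps $S_1$, $S_2$.
The following conditions, in which $A_i$ denotes a subset of the domain of $S_i$, are equivalent:
\begin{enumerate}\itemsep=0pt
\item[$(1)$] $\X_1\Geq\X_2$;
\item[$(2)$] $S_1(A_1)=S_2(A_2)$ for some cofinite sets $A_1\subset\X_1$ and $A_2\subset\X_2$;
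\item[$(3)$] $S_1(A_1)=S_2(A_2)$ for some infinite sets $A_1\subset\X_1$ and $A_2\subset\X_2$.
\end{enumerate}
In particular, curves with equal signatures are $G$-equivalent, and the signatures of
$G$-equivalent curves differ in at most finitely many points.
\end{theorem}

\begin{proof}
$(1)\Rightarrow(2)$.
If $\X_1=g\cdot\X_2$, then $g$ maps a cofinite subset of $\X_2^\circ$ onto a cofinite subset of
$\X_1^\circ$, and there $S_1\circ g=S_2$ by~\eqref{eq-jg} and the invariance of $\I$.

$(2)\Rightarrow(3)$ holds because curves are infinite.

$(3)\Rightarrow(1)$.
By separation, points $\p\in\X_1^\circ$ and $\q\in\X_2^\circ$ with $S_1(\p)=S_2(\q)$ are matched.
If the set $S_1(A_1)=S_2(A_2)$ is infinite, then all but finitely many of its elements are attained
both on $\X_1^\circ$ and on $\X_2^\circ$.
If it is finite, then $S_1$ and $S_2$ are the same constant by~(F1).
Either way, each curve has infinitely many matched points, and Theorem~\ref{th-jet} applies.
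\end{proof}

\begin{remark}[exact equality of signatures]\label{rem-exact}
If $g$ is an isomorphism of $\X_2$ onto $\X_1$, then the identity $S_1\circ g=S_2$ of rational maps
gives $\Sig_{\X_1}=\Sig_{\X_2}$.
So~\eqref{eq-BKH} holds verbatim when the action is defined everywhere, as it is for subgroups of
the affine group $\A(2)$.
For $G\subset\PGL(3)$ it holds verbatim if the signature maps are regarded as rational maps on the
projective closures of the curves, and for any rational action if they are regarded as maps on the
non-singular complete models.
Indeed, $g$ induces an isomorphism of these completions, and the proof of $(3)\Rightarrow(1)$ is
not affected by changing finitely many points.
\end{remark}

\subsection{Examples}

\begin{example}[the role of minimality]
Let $G$ be the group of horizontal translations, so that $r=1$, and let $\X_1$ and $\X_2$ be
translates of the parabola $y=x^2$.
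Then $Q=[\jy1]^2-4y$ up to a constant factor.
The equation $Q=0$ has one more solution, the envelope $y=0$, which is not a transform of the
parabola.
The separant $2\jy1$ vanishes along the envelope but not on all of $\Omega$, and so the proof picks
a jet away from it.
Every point of the envelope is matched with the vertex of the parabola.
Hence Theorem~\ref{th-jet} does need infinitely many matched points on \emph{each} curve.
\end{example}

\begin{example}[a point lost at infinity]\label{ex-infinity}
Let $G\subset\PGL(3)$ consist of the maps $(x,y)\mapsto(x,y)/(1+ax)$, $a\in\R$.
In the coordinates $u=1/x$, $v=y/x$ these are the translations $u\mapsto u+a$.
Therefore
\[
K=v=\frac yx,\qquad T=\frac{dv}{du}=y-x\jy1
\]
is a classifying pair, with separation and~\eqref{eq-reg} holding wherever $x\neq0$.
The element $a=1$ takes the parabola $y=x^2$ to the hyperbola $(1-x)y=x^2$.
On the parabola $(K,T)=(x,-x^2)$, so its signature contains $(-1,-1)$.
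On the hyperbola $K=x/(1-x)$ never equals $-1$.
Thus the finite sets in Theorem~\ref{th-main} cannot be avoided without completing the curves.
\end{example}

\section{Application to projections}\label{sec-proj}

To apply Theorem~\ref{th-main} to cameras, one needs separating invariants for $\A(2)$ and
$\PGL(3)$ and a decomposition of the camera matrix.
Both are given in~\cite{BKH}.
We include short proofs, along the same lines, to make the application independent of that paper.

\subsection{Affine and projective invariants}

Put
\[
\Delta_1=3\jy4\jy2-5[\jy3]^2,\qquad
\Delta_2=9\jy5[\jy2]^2-45\jy4\jy3\jy2+40[\jy3]^3 .
\]
The equi-affine curvature and arclength are $\mu=\frac19\Delta_1[\jy2]^{-8/3}$ and
$d\alpha=[\jy2]^{1/3}dx$, so that $\mu_\alpha=\frac1{27}\Delta_2[\jy2]^{-4}$.
Their projective analogues are
\[
\eta=\frac{6\mu_{\alpha\alpha\alpha}\mu_\alpha-7\mu_{\alpha\alpha}^2-9\mu_\alpha^2\mu}
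{6\mu_\alpha^{8/3}},\qquad d\rho=\mu_\alpha^{1/3}d\alpha .
\]
We use the following classical facts~\cite{Blaschke,Cartan,Halphen}.
The pairs
\[
(K_\A,T_\A)=\Big(\frac{\mu_\alpha^2}{\mu^3},\frac{\mu_{\alpha\alpha}}{3\mu^2}\Big),\qquad
(K_\Pj,T_\Pj)=\big(\eta^3,\eta_\rho\big)
\]
are rational invariants of $\A(2)$ and of $\PGL(3)$, respectively.
The conditions $\jy2\neq0$ and $\Delta_2\neq0$ are preserved by $\PGL(3)$, and $\Delta_1\neq0$ is
preserved by $\A(2)$.
The product $\jy2\Delta_1\Delta_2$ vanishes identically only on lines and conics.

\begin{proposition}\label{prop-sep}
The pair $(K_\A,T_\A)$ separates $\A(2)$-orbits on $\{\jy2\Delta_1\Delta_2\neq0\}\subset J^6$.
The pair $(K_\Pj,T_\Pj)$ separates $\PGL(3)$-orbits on $\{\jy2\Delta_2\neq0\}\subset J^8$.
In both cases every curve of degree at least three is admissible.
\end{proposition}

\begin{proof}
We bring each jet to a normal form determined by the values of the invariants.
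By the formulas above, $T_\A$, $\eta$ and $\eta_\rho$ have orders $6$, $7$ and $8$.
Each has degree one in its highest jet variable, with a leading coefficient that does not vanish on
the set in question.

An affine map takes a jet with $\jy2\neq0$ to the jet of $y=x^2+a_3x^3+\cdots$ at the origin.
After the shear $(x,y)\mapsto(x+a_3y/2,\,y)$ it has the form
\[
y=x^2+a_4x^4+a_5x^5+a_6x^6+\cdots,\qquad \Delta_1=144a_4,\qquad\Delta_2=4320a_5 .
\]
The scaling $(x,y)\mapsto(\lambda x,\lambda^2y)$ multiplies $a_k$ by $\lambda^{2-k}$.

In the affine case, scale so that $a_4=\pm1$ and $a_5>0$.
Then $K_\A=25a_5^2/(4a_4^3)$ determines $a_4$ and $a_5$, after which $T_\A$ determines $a_6$.

In the projective case, the map $(x,y)\mapsto(x,y)/(1-a_4y)$ makes $a_4=0$.
Next apply
\[
(\bar x,\bar y)=(x+hy,\,y)/D,\qquad D=1+2hx+h^2y .
\]
We have $\bar y-\bar x^2=(y-x^2)/D^2$, and $x=\bar x+h\bar x^2+\cdots$ along the curve.
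So this map keeps $a_4=0$ and $a_5$, and replaces $a_6$ by $a_6+ha_5$.
Since $a_5\neq0$, we can choose $h$ and then $\lambda$ to reach
$y=x^2+x^5+a_7x^7+a_8x^8+\cdots$.
Now $K_\Pj$ determines its real cube root $\eta$, and hence $a_7$, after which $T_\Pj$ determines
$a_8$.
The statement on admissibility follows from the last of the facts quoted above.
\end{proof}

\subsection{Central and parallel projections}

Let $\Z\subset\R^3$ be an irreducible algebraic curve other than a line.
It \emph{projects to} $\X$ if $\X$ is the Zariski closure of its image.
A \emph{central projection} is given in homogeneous coordinates by a $3\times4$ matrix whose left
$3\times3$ block is invertible, and a \emph{parallel projection} is a surjective affine map
$\R^3\to\R^2$.
The \emph{canonical} central projections are
\[
\Big(\frac{z_1+c_1}{z_3+c_3},\frac{z_2+c_2}{z_3+c_3}\Big),\qquad c\in\R^3,
\]
and the canonical parallel projections are $(z_1+c_1z_3,\,z_2+c_2z_3)$, $(z_1+c_1z_2,\,z_3)$ and
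$(z_2,z_3)$.

\begin{corollary}[projection criterion]
Let $\X$ be a curve of degree at least three.
Then $\Z$ projects to $\X$ by a central projection if and only if it projects, by a canonical
central projection, to a curve $\tilde\Z$ of degree at least three such that the
$(K_\Pj,T_\Pj)$-signature maps of $\X$ and $\tilde\Z$ satisfy condition~$(3)$ of
Theorem~\ref{th-main}.
The same holds for parallel projections and $(K_\A,T_\A)$.
\end{corollary}

\begin{proof}
The matrix of a central projection factors as $(M\mid b)=M\,(\mathrm{Id}\mid c)$, where
$c=M^{-1}b$.
So the central projections are exactly the canonical ones followed by elements of $\PGL(3)$.
A parallel projection is determined by the direction of its fibers up to an element of $\A(2)$, and
the canonical ones realize all directions.
Hence $\Z$ projects to $\X$ if and only if $\X$ is equivalent, under the respective group, to a
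canonical image $\tilde\Z$.
Both groups preserve the degree, so Proposition~\ref{prop-sep} and Theorem~\ref{th-main} complete
the proof.
\end{proof}

For rational curves, this criterion involves only $c$ and one parameter on each curve.
This is the reduction to five real variables, or four for parallel projections, obtained
in~\cite{BKH}.

\section{Extensions}\label{sec-ext}

\subsection{Complex curves}

Sections~\ref{sec-jets} and~\ref{sec-proof} remain valid word for word with $\C$ in place of $\R$.
Over $\C$, a signature is a point or, by Chevalley's theorem that images of constructible sets are
constructible, a cofinite subset of an irreducible curve.
So if two signatures have the same Zariski closure, then condition~$(3)$ of Theorem~\ref{th-main}
holds, with $A_i$ the preimages of their intersection.
Conversely, condition~$(2)$ implies that the closures are equal.
Thus admissible complex curves are $G$-equivalent if and only if
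$\overline{\Sig_{\X_1}}=\overline{\Sig_{\X_2}}$.
This contains the criterion of~\cite[Theorem~2.37]{KRV}.

\subsection{Constant invariants}

The algorithm of~\cite{BKH} uses one further fact: two non-exceptional curves on which $K$ takes
the same constant value $\varkappa$ are equivalent, so $T$ need not be computed for them.
For $r\geq2$, and in particular for $\A(2)$ and $\PGL(3)$, this also follows from the proof of
Theorem~\ref{th-jet}.
That proof needs jets of order $r$ only to find a non-zero polynomial vanishing on $\Omega$.
Here we run it in $J^{r-1}$.
All but finitely many points of both curves are matched, because $K$ separates orbits on $W^{r-1}$.
The numerator of $K-\varkappa$ vanishes along every transform of the two curves, and hence
on~$\Omega$.

\end{document}
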